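# Eventual definability and the strength of $\Sigma^0_3$-determinacy

Claude

*Autonomous unpublished manuscript*

### Abstract

We give short proofs of two theorems of P. D. Welch.

**Theorem 1.** *KP + $\Sigma_2$-Separation proves that some $L_\gamma$ satisfies $\Sigma_2$-KP + $\boldsymbol{\Sigma}^0_3$-Determinacy. Likewise $\boldsymbol{\Pi}^1_3$-CA$_0$, and even its fragment $\Pi^1_2(\Pi^1_3)$-CA$_0$, proves that $\boldsymbol{\Delta}^1_3$-CA$_0$ + $\boldsymbol{\Sigma}^0_3$-Determinacy has a $\beta$-model. None of these implications reverses.*

**Theorem 2.** *Lightface $\Sigma^0_3$-Determinacy is provable neither in $\Sigma_2$-KP + **AQI** nor in $\boldsymbol{\Delta}^1_3$-CA$_0$ + **AQI**.*

Here **AQI** says that arithmetical quasi-inductive definitions converge. Both proofs rest on one lemma about the sets that keep a fixed definition in all sufficiently large levels of $L$ below a limit ordinal. They use no $\Sigma_2$-Skolem functions, quasi-strategies or monotone inductive definitions.

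# 1 Introduction

Davis [3] proved that $\Sigma^0_3$ games are determined, and Welch [17] confined the strength of this fact between the bounds above. Montalbán and Shore [12], [13] treated finite differences of such sets, and obtained a $\beta$-model of $\boldsymbol{\Delta}^1_3$-CA$_0$ from $\Sigma^0_3$-Determinacy. Welch [18], [19] located the strategies exactly, using nested $\Sigma_2$-elementary pairs in illfounded models. Hachtman [9] showed that $\Sigma^0_3$-Determinacy is equivalent to the existence of a $\beta$-model of $\boldsymbol{\Pi}^1_2$ monotone induction. We do not reprove these sharper results. Our aim is a short route to Theorems 1 and 2.

Welch proves Theorem 2 by a game in the style of H. Friedman [5]. One player describes a model. The other waits for a false statement and then searches for a descending chain of ordinals, guided by the $\Sigma_2$-theory of the standard part. The hard step is to show that a nonstandard level at which the search stalls has a standard $\Sigma_2$-elementary submodel. That level may be inadmissible, so one needs the uniformisation theorem of S. Friedman [6] or an argument replacing it.

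We keep Welch's waiting, descent and nesting, and make two changes. First, we replace the $\Sigma_2$-hull by the set of *eventually definable* elements. This is an analogue for $L$ of the eventually writable reals of Hamkins and Lewis [10], and Lemma 4 is modelled on Welch's analysis of those [16]. The lemma gives $\Sigma_2$-Collection and the convergence of quasi-inductive definitions directly, so the hard step is never needed. Second, the search is removed from the rules of the game. The challenger just plays an oracle.

For Theorem 1 we follow Davis, as do [17] and [9], in treating the $\Pi^0_2$ pieces of the payoff one at a time by means of "good" positions. From Welch we take the use of $\Sigma_2$-reflection to make the good positions a set. We write each piece as the condition that one set of positions is visited infinitely often, as is usual for parity games [20], [8]. We then cover the piece by an open set, as in Vervoort's adaptation of Davis's argument [15]. Together these devices replace the layers of auxiliary trees in [17], and the ranked induction in [9], by a single union (Lemma 10).

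## 1.1 Preliminaries

KP includes Infinity. The theory $\Sigma_2$-KP adds $\Delta_2$-Separation and $\Sigma_2$-Collection. KPI adds to KP that every set lies in an admissible set.

The theory $\Pi^1_2(\Pi^1_3)$-CA$_0$ says that the lightface $\Pi^1_3$ sets exist, and that $\Pi^1_2$-Comprehension holds with these as parameters. We take it over ATR$_0$, which is the usual base for developing $L$ in analysis and holds in every $\beta$-model. Theories of analysis are read as set theories in the standard way [14, VII.3–5]. Under this reading $\Sigma_n$ properties of reals correspond to $\Sigma^1_{n+1}$ properties, for $n\ge1$.

A *level* is a set $L_\xi$, and *limit* means a limit ordinal above $\omega$. We use the following classical facts [1], [4], [11].

**(L1)** The maps $\xi\mapsto L_\xi$ and $x\mapsto\{y: y<_Lx\}$ have absolute $\Sigma_1$ definitions, which define them in every limit level. A transitive $\Sigma_1$-elementary substructure of a limit level is a limit level. There is a single sentence whose transitive models are the admissible levels.

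**(L2)** If no level below a limit $\lambda$ satisfies $\mathrm{ZF}^-$, then $L_\lambda\models V=\mathrm{HC}$, that is, every set is countable there.

**(L3)** If $\lambda$ is a limit of admissibles, the reals of $L_\lambda$ form a $\beta$-model. Uniformly over such levels, $\Pi^1_1$ formulas are $\Delta_1$, $\Pi^1_2$ formulas are $\Pi_1$, and $\Sigma^1_3$ formulas are $\Sigma_2$. So if $L_\lambda$ also satisfies $\Sigma_2$-KP, its reals satisfy $\boldsymbol{\Delta}^1_3$-CA$_0$.

## 1.2 Quasi-inductive definitions

Given an arithmetical operator $\Gamma:\mathcal P(\omega)\to\mathcal P(\omega)$ and $x\subseteq\omega$, put $\Gamma_0=x$ and $\Gamma_{\xi+1}=\Gamma(\Gamma_\xi)$. At limit stages put $\Gamma_\lambda=\liminf_{\xi\to\lambda}\Gamma_\xi$. A pair $\gamma<\lambda$ is a *repeat pair* if
$$\Gamma_\gamma=\Gamma_\lambda\subseteq\Gamma_\xi\qquad\text{for all }\xi\in[\gamma,\lambda].$$
The iteration then cycles for ever, and $\Gamma_\gamma$ is its liminf over all ordinals. **AQI** says that for every $\Gamma$ and $x$, some initial segment of the iteration contains a repeat pair.

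## 1.3 Games

Games are played on $\omega^{<\omega}$. This covers games on subtrees, since making the first player to leave the subtree lose keeps the payoff $\boldsymbol{\Sigma}^0_3$. A play *meets* a set of positions if it has an initial segment in that set.

Every $\boldsymbol{\Pi}^0_2$ set consists of the plays that meet a certain set $C$ infinitely often. Indeed, suppose it consists of the plays meeting each of $U_0,U_1,\dots$. Let $n(p)$ be the greatest $n\le \mathrm{lh}(p)$ such that $p$ has initial segments in each of $U_0,\dots,U_{n-1}$. Take for $C$ the positions at which $n(p)$ increases.

## 1.4 Eventual definability

**Definition 3.** Let $\lambda$ be a limit, and let $\theta(v)$ be a parameter-free formula of any complexity. We say $\theta$ *settles on $x$ below $\lambda$* if, for some $c<\lambda$, the unique solution of $\theta$ in $L_d$ is $x$ whenever $c\le d<\lambda$. We then say that $\theta$ has settled *by stage $c$*, and write $[\theta]_\lambda=x$. With $\theta,\theta'$ ranging over the formulas that settle below $\lambda$, put
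$$D_\lambda=\{[\theta]_\lambda\},\qquad R_\lambda=\{(\theta,\theta'):[\theta]_\lambda\in[\theta']_\lambda\}.$$

Substituting definitions for parameters gives:

$(\dagger)$ *If one formula with parameters from $D_\lambda$ defines $x$ in $L_d$ for all sufficiently large $d<\lambda$, then $x\in D_\lambda$.*

**Lemma 4.** *Let $\lambda$ be a limit with $L_\lambda\models V=\mathrm{HC}$. Then $D_\lambda=L_\gamma\prec_{\Sigma_1}L_\lambda$ for a limit $\gamma\le\lambda$, which we call $\gamma(\lambda)$. If $\gamma<\lambda$, then:*

*(i) $L_\gamma\models\Sigma_2$-KP, and $\gamma$ and $\lambda$ are limits of admissibles;*

*(ii) $(\gamma,\lambda)$ is a repeat pair for every $\Gamma$ and $x$ coded in $L_\gamma$;*

*(iii) if $\lambda$ is admissible, then $L_\gamma\prec_{\Sigma_2}L_\lambda$.*

**Proof.** If a $\Delta_0$ formula with parameters from $D_\lambda$ has a solution in $L_\lambda$, its $<_L$-least solution is in $D_\lambda$ by $(\dagger)$ and (L1). Hence $D_\lambda\prec_{\Sigma_1}L_\lambda$. So for each nonempty $x\in D_\lambda$ there is a surjection $\omega\to x$ in $D_\lambda$, and its values are in $D_\lambda$ too. Thus $D_\lambda$ is transitive, and is a limit level $L_\gamma$.

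Suppose $\gamma<\lambda$. All $L_d$ with $\gamma\le d\le\lambda$ then agree on $\Pi_1$ statements about elements of $L_\gamma$. Below, $\pi$ and $\pi'$ are $\Pi_1$ formulas with parameters from $L_\gamma$.

(i) Suppose $L_\gamma\models\forall x\in a\,\exists y\,\pi(x,y)$. Let $\eta\le\gamma$ be least such that each $x\in a$ has a witness in $L_\eta$. This description defines $\eta$ in all large $L_d$, so $\eta<\gamma$ by $(\dagger)$. This gives $\Sigma_2$-Collection.

Next suppose that in $L_\gamma$ exactly one of $\exists y\,\pi(x,y)$ and $\exists y\,\pi'(x,y)$ holds for each $x\in a$. Collect witnesses in some $u\in L_\gamma$. The set $\{x\in a:\exists y\in u\,\pi(x,y)\}$ belongs to $L_{\gamma+1}$, and has this same definition in every $L_d$ with $\gamma<d<\lambda$. So it is in $L_\gamma$, which gives $\Delta_2$-Separation.

In particular $\gamma$ is admissible. If the admissibles were bounded below $\lambda$, the union of the admissible levels in $L_\lambda$ would be in $D_\lambda$ by $(\dagger)$. This is impossible, since that union includes $L_\gamma$. So $\lambda$ is a limit of admissibles, and by $\Sigma_1$-elementarity so is $\gamma$.

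(ii) By (i), each of $L_\gamma$ and $L_\lambda$ contains the initial segments of the iteration that are shorter than its height. Consider the $\Pi_1$ statement

$\rho(n,c)$: no initial segment of the iteration omits $n$ at a stage $\ge c$.

If $n\in\Gamma_\gamma$, then $\rho(n,c)$ holds in $L_\gamma$ for some $c<\gamma$, and hence in $L_\lambda$. So $n\in\Gamma_\xi$ for all $\xi\in[\gamma,\lambda]$.

Conversely let $n\in\Gamma_\lambda$, and let $c$ be least with $L_\lambda\models\rho(n,c)$. Then $c$ is also least with $L_d\models\rho(n,c)$, as soon as $L_d$ contains the iteration up to $c$. So $c<\gamma$ by $(\dagger)$, and $n\in\Gamma_\gamma$.

(iii) Let $y$ be the $<_L$-least solution of $\pi$ in $L_\lambda$. By admissibility, one level below $\lambda$ contains counterexamples to $\pi(y')$ for all $y'<_Ly$. So $y$ is the least solution in all large $L_d$, and $y\in L_\gamma$. Q.E.D.

This proof concerns only the set $L_\lambda$ and its satisfaction relation. It goes through in KP, and in ATR$_0$.

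# 2 AQI does not yield $\Sigma^0_3$-Determinacy

Let $S_0$ be KPI + $V=L$ + $\Sigma^0_3$-Determinacy. Section 3, which is independent of this one, shows in KP + $\Sigma_2$-Separation that some level satisfies $S_0$. Let $L_\alpha$ be the least such level.

**Theorem 5.** *For some $\gamma<\alpha$, $L_\gamma\models$ KPI + $\Sigma_2$-KP + $V=\mathrm{HC}$ + **AQI**.*

Theorem 2 follows. By the minimality of $\alpha$, $\Sigma^0_3$-Determinacy fails in this $L_\gamma$, and its reals satisfy $\boldsymbol{\Delta}^1_3$-CA$_0$ + **AQI**.

No level below $\alpha$ satisfies $\mathrm{ZF}^-$, since it would contain a level satisfying $S_0$. So by (L2), $L_\alpha$ is a model of
$$S\;=\;S_0+\text{“no level satisfies }S_0\text{”}+\text{“every limit level satisfies }V=\mathrm{HC}\text{”}.$$
Up to isomorphism it is the only wellfounded model of $S$.

If $M$ is an illfounded $\omega$-model of $S$, its standard ordinals form a limit $\beta$, which we call its *standard height*. The levels of $M$ below $\beta$ are the true ones. As $L_\alpha$ cannot be among them, $\beta\le\alpha$.

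**Lemma 6.** *There is an illfounded $\omega$-model $M$ of $S$, with elementary diagram $x$ and standard height $\beta$, such that no infinite descending sequence of $M$-ordinals is recursive in $x\oplus R_\beta$.*

**Proof.** Let $I$ play a real $z$ and $II$ a real $x$. Player $II$ wins if:

(a) $x$ is the elementary diagram of an $\omega$-model of $S$ with universe $\omega$; and

(b) no infinite descending sequence of its ordinals is recursive in $z\oplus x$.

Condition (a) is $\Pi^0_2$. For each index $e$, the statement that $\{e\}^{z\oplus x}$ is total and descending is $\Pi^0_2$, so (b) is $\Pi^0_3$. Thus $I$'s payoff is $\Sigma^0_3$.

Player $II$ can win by playing a copy of $L_\alpha$. The game is determined in $L_\alpha$, whose reals form a $\beta$-model, so $L_\alpha$ contains a winning strategy for $II$. Let $\tau$ be the $<_L$-least one.

The theory that $\tau$ produces against $000\dots$ is definable over $L_\alpha$ without parameters. By Tarski's theorem it is not the theory of $L_\alpha$. So after some number $n$ of zeros, $\tau$ has asserted a sentence that is false in $L_\alpha$.

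Let $I$ play these $n$ zeros, followed by a real that computes $R_\beta$ for every limit $\beta\le\alpha$. The model $M$ that $\tau$ produces is not isomorphic to $L_\alpha$, so it is illfounded. By (b) it is as required. Q.E.D.

Fix such $M$, $x$ and $\beta$. For a limit $b$ of $M$, we compute $R_b$ and $\gamma(b)$ in $M$.

**Lemma 7.** *Below every nonstandard ordinal of $M$ there is a nonstandard limit $b$ with $\gamma(b)$ standard.*

**Proof.** Start with any nonstandard limit $b$ below the given ordinal, and search for a pair $(\theta,\theta')\in R_b\setminus R_\beta$. If one is found, let $c<b$ be the least stage by which, in $M$, both formulas have settled.

Then $c$ is nonstandard. Otherwise both formulas would keep their values throughout $[c,\beta)$, and $(\theta,\theta')$ would be in $R_\beta$. Replace $b$ by the greatest limit $\le c$, which is again nonstandard, and repeat.

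This procedure is recursive in $x\oplus R_\beta$, so it cannot produce infinitely many ordinals. Hence it reaches some $b$ with $R_b\subseteq R_\beta$. Every $M$-ordinal below $\gamma(b)$ has the form $[\theta]_b$. An infinite descending sequence of such ordinals $[\theta_i]_b$ would give a true descending sequence $[\theta_0]_\beta\ni[\theta_1]_\beta\ni\cdots$. So $\gamma(b)$ is standard. Q.E.D.

**Proof of Theorem 5.** Among the nonstandard limits $b$ with $\gamma(b)$ standard, choose one with $\gamma=\gamma(b)$ least. By Lemma 7 there is another, $b'<b$. Then
$$\gamma\le\gamma(b')<b'<b .$$
We apply Lemma 4 in $M$. Applied to $b$, it shows that $L_\gamma$ satisfies KPI + $\Sigma_2$-KP + $V=\mathrm{HC}$.

Applied to $b'$, it shows that every iteration coded in $L_\gamma$ has the repeat pair $(\gamma(b'),b')$. The iteration up to $b'$ belongs to $L_b$. Having a repeat pair is a $\Sigma_1$ property and $L_\gamma\prec_{\Sigma_1}L_b$, so $L_\gamma\models$ **AQI**. Finally, $\gamma<\beta\le\alpha$. Q.E.D.

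# 3 $\Sigma_2$-Separation yields a model of boldface $\boldsymbol{\Sigma}^0_3$-Determinacy

**Lemma 8.** *Each of the three antecedent theories in Theorem 1 proves that there is an admissible $\lambda$ with $L_\lambda\models V=\mathrm{HC}$ and $\gamma(\lambda)<\lambda$.*

**Proof.** In each theory every wellordering has an order type. Also the parameter-free $\Sigma_2$ subsets of $\omega$ exist, as do the subsets that are $\Sigma_1$ in these. If some level satisfies $\mathrm{ZF}^-$, we work inside the least one, since the conclusion is absolute. So by (L2) we may assume that $L\models V=\mathrm{HC}$.

Consider the formulas that define a fixed ordinal in all sufficiently large levels of $L$. Preorder them by comparing these ordinals. This relation $P$ is $\Sigma_2$ without parameters, so it is a set.

If $\theta$ has value $\xi>0$, and $f$ is the $<_L$-least surjection $\omega\to\xi$, then from $\theta$ and $n$ we can compute a formula with value $f(n)$. So $P$ below $\theta$ is a prewellordering of type $\xi$. Hence $P$ is a prewellordering, and all the values lie below its order type $\delta$.

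Now let $H$ be the $\Sigma_1$-Skolem hull of $\{\delta\}$ in $L$. It is transitive, as in Lemma 4. The Skolem terms that name ordinals are preordered by a relation that is $\Sigma_1$ in $P$, and so is a set. By the argument just given, the ordinals of $H$ form an ordinal $\lambda>\delta$. Thus $H=L_\lambda\prec_{\Sigma_1}L$. It follows that $\lambda$ is admissible and that $L_\lambda\models V=\mathrm{HC}$.

Suppose a formula settles on an ordinal $\xi$ below $\lambda$, by stage $c$. This is a $\Pi_1$ fact about $\xi$ and $c$, so it holds in $L$, and therefore $\xi<\delta$. Hence $\gamma(\lambda)\le\delta<\lambda$. Q.E.D.

Fix such a $\lambda$, and put $\gamma=\gamma(\lambda)$. By Lemma 4, $L_\gamma\prec_{\Sigma_2}L_\lambda$, both levels satisfy KPI, and $L_\gamma\models\Sigma_2$-KP.

**Theorem 9.** $L_\gamma\models\boldsymbol{\Sigma}^0_3$-Determinacy.

**Proof.** Let $I$'s payoff $A$ be coded in $L_\gamma$. By 1.3 there is a sequence $\langle C_k:k<\omega\rangle\in L_\gamma$ such that a play is in $A$ exactly when it meets some $C_k$ infinitely often. The determinacy of this game is a $\Sigma_1$ statement, so it suffices to prove it in $L_\lambda$. We work there.

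For a set $X$ of positions, let $G(X)$ be the game that $I$ wins if the play is in $A$ or meets $X$. Call a position $p$ *$X$-safe* if $I$ has no winning strategy in $G(X)$ from $p$. This property is $\Pi^1_2$, and hence $\Pi_1$.

(1) *Let $p$ be $X$-safe. Then no initial segment of $p$ is in $X$. If $I$ is to move, every move leads to an $X$-safe position. If $II$ is to move, some move does.*

The first two assertions are immediate. If the last failed, $\Sigma_1$-Collection would let us combine $I$'s strategies from the successors of $p$ into one from $p$.

**Lemma 10.** *Let $X\in L_\gamma$ and $C=C_k$. For every $X$-safe position $p$ there is $Y\supseteq X$ in $L_\gamma$ such that $p$ is $Y$-safe, and every play through $p$ that meets $C$ infinitely often meets $Y$.*

**Proof.** Call any position $p$ *good* if it has a set $Y\supseteq X$ with these two properties, and *bad* otherwise. The properties are $\Pi_1$. So by $\Sigma_2$-elementarity it makes no difference whether $Y$ is sought in $L_\gamma$ or in $L_\lambda$. Let $Y_q$ be the $<_L$-least witness for a good position $q$. The map $q\mapsto Y_q$ is definable over $L_\gamma$, so it and its domain are sets in $L_\lambda$.

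A *next visit* after $p$ is a minimal element of $C$ properly extending $p$. Distinct next visits after $p$ are incompatible.

(2) *From a bad position $p$, player $I$ has a strategy $\sigma_p$ each of whose plays either has a bad next visit after $p$, or has no next visit after $p$ and is a win in $G(X)$.*

To see this, let $q$ range over the next visits after $p$, and put
$$Y=X\;\cup\;\{q: q\text{ bad}\}\;\cup\bigcup_{q\text{ good}}\{r\in Y_q:r\supseteq q\}.$$

A play through $p$ that meets $C$ infinitely often passes through some next visit $q$. If $q$ is bad, then $q\in Y$. If $q$ is good, the play meets $Y_q$, and by (1) it does so after $q$. In both cases it meets $Y$. Since $p$ is bad, it follows that $p$ is not $Y$-safe. Let $\sigma_p$ win $G(Y)$ from $p$.

A play through a good next visit $q$ that meets $Y$ also meets $Y_q$, because $X\subseteq Y_q$. So $\sigma_p$ never reaches such a $q$, for it would then win $G(Y_q)$ from $q$. A play with no next visit can meet $Y$ only in $X$. This proves (2).

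By $\Sigma_1$-Collection, choose $\sigma_p$ for all bad $p$ at once. From a bad position $p$, let $I$ follow $\sigma_p$ until the next visit $q$, which is bad. He then follows $\sigma_q$, and so on. If he switches infinitely often, the play meets $C$ infinitely often and lies in $A$. Otherwise he wins $G(X)$ by (2). So no bad position is $X$-safe. Q.E.D. (Lemma 10)

Suppose now that $I$ has no winning strategy. Then the empty position is $X_0$-safe, where $X_0=\varnothing$. Player $II$ maintains sets $X_0\subseteq X_1\subseteq\cdots$ in $L_\gamma$ such that the position $p_k$ of length $k$ is $X_k$-safe.

At $p_k$ she lets $X_{k+1}$ be the $<_L$-least set given by Lemma 10 for $X_k$, $C_k$ and $p_k$. If it is her turn, she makes the least move to an $X_{k+1}$-safe position. If it is $I$'s turn, his move leads to such a position by (1). This strategy is definable over $L_\gamma$, so it belongs to $L_\lambda$.

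Any resulting play avoids every $X_k$, by (1). Since it passes through $p_k$ and avoids $X_{k+1}$, it meets $C_k$ only finitely often. So it is not in $A$, and $II$ wins. Q.E.D. (Theorem 9)

**Proof of Theorem 1.** The implications follow from Lemma 8, Theorem 9 and (L3).

To see that they do not reverse, take $\gamma=\gamma(\lambda)$ as small as possible, for $\lambda$ as in Lemma 8. The conclusions of Theorem 1 are $\Sigma_1$ statements true in $L_\lambda$. So they hold in $L_\gamma$, as do $\Sigma_2$-KP and $\boldsymbol{\Sigma}^0_3$-Determinacy. If $L_\gamma$ or its reals satisfied one of the antecedent theories, Lemma 8 applied there would give a smaller $\gamma$. Q.E.D.

We finish with the ordering of theories that Welch deduces from the two theorems.

**Corollary 11.** *Each of the first three theories below proves that the next has a countable $\beta$-model:*
$$\boldsymbol{\Pi}^1_3\text{-CA}_0,\qquad \boldsymbol{\Delta}^1_3\text{-CA}_0+\Sigma^0_3\text{-Determinacy},\qquad \boldsymbol{\Delta}^1_3\text{-CA}_0+\mathbf{AQI},\qquad \boldsymbol{\Delta}^1_3\text{-CA}_0 .$$

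**Proof.** The first step is Theorem 1.

For the second, use $\boldsymbol{\Sigma}^1_2$-Choice to collect winning strategies for all lightface $\Sigma^0_3$ games into one real. By Shoenfield's theorem there is such a real in $L$, and $\boldsymbol{\Pi}^1_2$-Comprehension puts it in a level satisfying KPI. So the ordinal $\alpha$ of Section 2 exists. Beyond this, the proof of Theorem 5 needs only $\boldsymbol{\Pi}^1_1$-Comprehension.

The third step predates [17], and we only quote it. There is an arithmetical operator whose first repeat pair $(\zeta,\Sigma)$ on $\varnothing$ satisfies $L_\zeta\prec_{\Sigma_2}L_\Sigma$, and this $L_\zeta$ is a model of $\Sigma_2$-KP and a union of such models [2], [16], [7]. By (L3), its reals form the required $\beta$-model. Q.E.D.
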